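\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=2.5cm,right=2.5cm,top=2.9cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}{Fact}
\newtheorem{definition}[fact]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}

\title{Verblunsky coefficients of Riesz products and the Nevai class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Riesz products $\prod_k(1+\Re(a_kz^{n_k}))$, with integer ratios $n_{k+1}/n_k\ge3$, have Verblunsky coefficients tending to zero. This happens if and only if $a_k\to0$ or $\sum_k|a_k|^2\sqrt{1-|a_k|^2}=\infty$. For the classical singular measures $\prod_k(1+a\cos q^k\theta)$ with $0<|a|<1$, the Verblunsky coefficients decay like a power, although the Fourier coefficients do not tend to zero. For $a=1$ and $q$ even we compute them exactly. The case $q=4$ is Riesz's original measure, and our formula proves a conjecture of Gr\"unbaum and Vel\'azquez \cite{GV}.
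\end{abstract}

\maketitle
\tableofcontents

\section{Intro}

\subsection{Main results}
Let $\bD$ be the open unit disk and $\bT$ the unit circle. Given positive integers with $n_{k+1}\ge3n_k$ and complex numbers with $|a_k|\le1$, the \underline{Riesz product} is the probability measure on $\bT$ obtained as the weak limit
\begin{equation}\label{Riesz}
\mu=\lim_{K\to\infty}\prod_{k=1}^K\big(1+\Re(a_kz^{n_k})\big)\frac{\dd\theta}{2\pi},\qquad z=e^{i\theta}.
\end{equation}
Riesz \cite{Riesz} used $a_k=1$, $n_k=4^{k-1}$ to exhibit a continuous measure whose Fourier coefficients do not tend to $0$. In general $\mu$ has no atoms, and it is singular exactly when $\sum|a_k|^2=\infty$; see \cite[Chap.~V.7]{Zyg}. Throughout this article, as in the classical examples, each frequency divides the next one:
\begin{equation}\label{div}
q_k:=n_{k+1}/n_k\in\{3,4,5,\dots\},\qquad k\ge1.
\end{equation}

Let $\Phi_n$ be the monic orthogonal polynomials of a measure on $\bT$. Its \underline{Verblunsky coefficients} are $\alpha_n=-\overline{\Phi_{n+1}(0)}$, and the measure is in the \underline{Nevai class} if $\alpha_n\to0$. This is the class of measures for which $\Phi_{n+1}(z)/\Phi_n(z)\to z$ uniformly on $\bT$. By Rakhmanov's theorem \cite{Rak}, it contains every measure whose density is positive almost everywhere. That theorem gives no information on singular measures.

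For singular Riesz products, earlier work points in both directions. Khrushchev \cite{Khr} constructed examples in the Nevai class, with $a_k\to0$ and rapidly increasing frequencies. Gr\"unbaum and Vel\'azquez \cite{GV} conjectured a formula for the Verblunsky coefficients of Riesz's own measure, according to which they do not tend to $0$. Our main result decides every case of \eqref{Riesz}--\eqref{div}.

\begin{theorem}\label{thm:main}
Under \eqref{div}, the Riesz product \eqref{Riesz} is in the Nevai class if and only if
\[
\lim_{k\to\infty}a_k=0\qquad\text{or}\qquad\sum_{k\ge1}|a_k|^2\sqrt{1-|a_k|^2}=\infty .
\]
In particular, it is in the Nevai class whenever $\sup_k|a_k|<1$.
\end{theorem}

The criterion involves neither the ratios $q_k$ nor the arguments of the $a_k$. For the self-similar products
\begin{equation}\label{self}
\mu_{a,q}=\prod_{k\ge0}\big(1+\Re(az^{q^k})\big)\frac{\dd\theta}{2\pi},\qquad q\in\{3,4,\dots\},
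\end{equation}
there is a transition at $|a|=1$, and we obtain more precise information on both sides of it.

\begin{theorem}\label{thm:rate}
Let $0<|a|<1$. There is $c=c(a,q)>0$ such that the Verblunsky coefficients of $\mu_{a,q}$ satisfy $\alpha_n=O(n^{-c})$. Moreover, $(\alpha_n)\in\ell^p$ if and only if $p>2$.
\end{theorem}

\begin{theorem}\label{thm:GV}
Let $q\ge4$ be even. Define integers $(\ell_n)_{n\ge0}$ by $\ell_0=0$ and, for $n\ge0$ and $-1\le r\le q-2$ with $qn+r\ge0$,
\begin{equation}\label{ell}
\ell_{qn+r}=\begin{cases}q\ell_n+r&\text{if $r$ is even},\\ q\ell_n+r+2&\text{if $r$ is odd}.\end{cases}
\end{equation}
Then the Verblunsky coefficients of $\mu_{1,q}$ are
\begin{equation}\label{closed}
\alpha_n=\frac{\ell_{n+1}-\ell_n-1}{\ell_{n+1}+\ell_n+1},\qquad n\ge0.
\end{equation}
For $q=4$, these are the values conjectured in \cite{GV}.
\end{theorem}

For $q=4$, the rule \eqref{ell} says that if $-n=\sum_i\epsilon_i(-2)^i$ with $\epsilon_i\in\{0,1\}$, then $\ell_n=\sum_i\epsilon_i2^i$. Thus
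\[
(\ell_n)=(0,3,2,13,12,15,14,9,\dots),\qquad(\alpha_n)=\big(\tfrac12,-\tfrac13,\tfrac58,-\tfrac1{13},\tfrac1{14},-\tfrac1{15},-\tfrac14,\dots\big).
\]
The conjecture is recalled in its original form in Section~\ref{sec:GV}. It was checked in \cite{GV} for the first $6000$ coefficients.

\medskip
The proofs are arranged in the following way.
\begin{itemize}[leftmargin=*]\setlength\itemsep{.4em}
\item Section~\ref{sec:renorm} describes the effect of one factor of \eqref{Riesz} on the Verblunsky coefficients and states the three propositions behind Theorem~\ref{thm:main}.
\item Section~\ref{sec:suff} shows that the criterion is sufficient. If $\alpha_n\not\to0$, then a product of phases, one for each scale $n_k$, solves a cohomological equation. We prove that this forces the series to converge.
\item Section~\ref{sec:nec} shows that the criterion is necessary. If the series converges, a factor with $|a_k|$ close to $1$ creates Verblunsky coefficients which the lower frequencies cannot erase.
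\item Section~\ref{sec:self} contains the proofs of Theorems~\ref{thm:rate} and~\ref{thm:GV}.
\end{itemize}
Two lemmas of a classical nature are proved in Appendices~\ref{A:Chr} and~\ref{A:refl}.

\subsection{Sieving and Christoffel transforms; right limits}\label{sec:renorm}
Our reference for orthogonal polynomials on the unit circle (OPUC) is \cite{Sim}. Let $\nu$ be a finite positive measure on $\bT$ with infinite support, and put $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$. We use the quantities
\[
x_n=\Phi_n(0),\qquad E_n=\int|\Phi_n|^2\dd\nu,\qquad\varphi_n=\frac{\Phi_n}{\sqrt{E_n}},\qquad b_n=\frac{\Phi_n}{\Phi_n^*},\qquad K_n(z,w)=\sum_{i=0}^n\varphi_i(z)\overline{\varphi_i(w)} .
\]
So $x_0=1$ and $x_n=-\overline{\alpha_{n-1}}$ for $n\ge1$. The Szeg\H{o} recursion reads
\begin{equation}\label{Szego}
\Phi_n=z\Phi_{n-1}+x_n\Phi_{n-1}^*,\qquad E_n=(1-|x_n|^2)E_{n-1},\qquad b_n=\frac{x_n+zb_{n-1}}{1+\bar x_nzb_{n-1}} .
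\end{equation}
In particular, $b_n$ is the Schur function with parameters $x_n,x_{n-1},\dots,x_0$.

A Riesz product satisfying \eqref{div} is built by alternating two operations. The first one is \underline{sieving}. Let $S_q\nu$ be the measure which is invariant under the $q$-th roots of unity and whose image by $z\mapsto z^q$ is $\nu$. The next fact is immediate from the orthogonality relations.

\begin{fact}\label{fact:sieve}
For $n\ge0$ and $0\le r<q$, one has $\Phi_{qn+r}(z;S_q\nu)=z^r\Phi_n(z^q;\nu)$ and $E_{qn+r}(S_q\nu)=E_n(\nu)$. Hence $x_{qn}(S_q\nu)=x_n(\nu)$, and $x_m(S_q\nu)=0$ if $q\nmid m$.
\end{fact}

By Fact~\ref{fact:sieve}, we may assume that $n_1=1$ in Theorem~\ref{thm:main}, and we do so from now on. The second operation is the \underline{Christoffel transform}.

\begin{lemma}\label{lem:Chr}
Let $|\zeta|\le1$, and mark with a tilde the quantities attached to $\tilde\nu=|z-\zeta|^2\nu$. With $K_n=K_n(\zeta,\zeta)$, set
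\[
t_n=\frac{|\varphi_n(\zeta)|^2}{K_n},\qquad t_n'=\frac{|\varphi_n^*(\zeta)|^2}{K_n},\qquad s_n=\frac{\varphi_n(\zeta)\overline{\varphi_n^*(\zeta)}}{K_n}=t_n'\,b_n(\zeta).
\]
Then, for $n\ge0$,
\begin{gather}
t_n'=1-|\zeta|^2+|\zeta|^2t_n,\qquad t_n\le|s_n|\le\min\big\{\sqrt{t_n},\ t_n+\tfrac12(1-|\zeta|^2)\big\},\label{C1}\\
\tilde E_n=E_{n+1}+\frac{|\Phi_{n+1}(\zeta)|^2}{K_n}=E_{n+1}\frac{K_{n+1}}{K_n}=\frac{E_{n+1}}{1-t_{n+1}},\label{C2}\\
\tilde x_n=s_n-\bar\zeta(1-t_n)x_{n+1}.\label{C3}
\end{gather}
Moreover, for $1\le L\le n$ and $z\in\bD$,
\begin{equation}\label{C4}
\big|(z-\zeta)\tilde b_{n-1}(z)-(1-\bar\zeta z)b_n(z)\big|\le4\sqrt{t_n}\le4L^{-1/2}+4\sum_{0\le l<L}|x_{n-l}| .
\end{equation}
\end{lemma}

Define $\zeta_k\in\overline\bD$ by $a_k=-2\bar\zeta_k/(1+|\zeta_k|^2)$. Let $\mu_j$ be the Riesz product with coefficients $(a_k)_{k\ge j}$ and frequencies $(n_k/n_j)_{k\ge j}$. Then $\mu_1=\mu$ and
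\begin{equation}\label{renorm}
\mu_j=\frac{|z-\zeta_j|^2}{1+|\zeta_j|^2}\,S_{q_j}\mu_{j+1},\qquad j\ge1.
\end{equation}
We also set
\begin{equation}\label{Bv}
v_k=|\zeta_k|^2(1-|\zeta_k|^2),\qquad B_k(z)=\frac{z-\zeta_k}{1-\bar\zeta_kz}=-\zeta_k+(1-|\zeta_k|^2)\sum_{m\ge1}\bar\zeta_k^{\,m-1}z^m .
\end{equation}
If $|\zeta_k|=1$, then $B_k$ is the constant $-\zeta_k$. Since $|a_k|^2\sqrt{1-|a_k|^2}=4v_k(1+|\zeta_k|^2)^{-3}$, the series in Theorem~\ref{thm:main} converges if and only if $\sum v_k<\infty$.

\begin{definition}
A sequence $y=(y_n)_{n\in\bZ}$ is the \underline{right limit} of $\nu$ along a sequence of integers $N\to\infty$ if $x_{N+n}(\nu)\to y_n$ for every $n\in\bZ$.
\end{definition}

Every sequence $N\to\infty$ has a subsequence along which the right limit exists, and $\nu$ is in the Nevai class if and only if all its right limits vanish. We will see that the right limits of the measures $\mu_j$ satisfy
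\begin{equation}\label{ell2}
\sum_{n\in\bZ}\log(1-|y_n|^2)>-\infty .
\end{equation}
To such a sequence one attaches a \underline{reflection coefficient} $R[y]$.

\begin{lemma}\label{lem:refl}
Let $y\in\bD^{\bZ}$ satisfy \eqref{ell2}, and let $\beta_n$ be the Schur function with parameters $y_n,y_{n-1},\dots$ Then $R[y]=\lim_{n\to+\infty}z^{-n}\beta_n$ exists in $L^2(\bT)$, and $R[y]=0$ if and only if $y=0$.
\end{lemma}

At the level of reflection coefficients, the recursion \eqref{renorm} becomes linear.

\begin{proposition}\label{prop:step}
Every right limit of $\mu_j$ satisfies \eqref{ell2}. Let $y$ be the right limit of $\mu_j$ along $N$, and $y'$ that of $\mu_{j+1}$ along $N'$, where $N+1=q_jN'+r$ with $r$ fixed. Then
\[
z^{-r}B_j(z)\,R[y](z)=R[y'](z^{q_j})\qquad\text{for a.e. }z\in\bT .
\]
\end{proposition}

\begin{proposition}\label{prop:cocycle}
Suppose that there are integers $r_j$ and functions $R_j\in L^2(\bT)$, with $R_1\ne0$, such that
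\begin{equation}\label{cohom}
z^{-r_j}B_j(z)R_j(z)=R_{j+1}(z^{q_j})\qquad\text{for all }j\ge1 .
\end{equation}
Then $\sum v_j<\infty$.
\end{proposition}

\begin{proposition}\label{prop:persist}
If $\sum v_j<\infty$ and $\zeta_j\not\to0$, then one of the measures $\mu_j$ is not in the Nevai class.
\end{proposition}

Theorem~\ref{thm:main} is deduced from these three statements in Section~\ref{sec:proof}.

\begin{remark}[Meaning of the series]
By \eqref{Bv}, $v_k$ is comparable to the squared $L^2$-distance from $B_k$ to the set of monomials $\gamma z^p$, $|\gamma|=1$. A monomial only translates and rotates a right limit, whereas any other phase spreads it out. The two ways of being a monomial, $\zeta_k=0$ and $|\zeta_k|=1$, account for the two factors in the series.
\end{remark}

\subsection{Related results and state of the art}\mbox{}

\smallskip
\paragraph{\bf Singular measures in the Nevai class}
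Such measures exist in abundance, because the Verblunsky coefficients can be prescribed at will. Constructions on the side of the measure are due to Lubinsky \cite{Lub} and Totik \cite{Tot}, among others. In these works the measure is designed for the purpose. Here the measure is given and the difficulty is to find its Verblunsky coefficients.

\smallskip
\paragraph{\bf Riesz products}
The closest earlier result is that of Khrushchev \cite{Khr}, see also \cite[Sec.~2.11]{Sim}: there exist singular Riesz products with $(\alpha_n)\in\bigcap_{p>2}\ell^p$. Theorem~\ref{thm:rate} shows that the standard products \eqref{self} already have this property, so neither small coefficients nor sparse frequencies are needed. Borichev, Kononova and Sodin \cite[Sec.~5]{BKS} estimate the norms $E_n$ for general Riesz products. This controls the partial sums of $\log(1-|\alpha_n|^2)$, but it does not decide whether $\alpha_n\to0$. The conjecture of \cite{GV} arose from the study of a quantum walk with singular continuous spectrum, and the conjectured values were used in the simulations of \cite{HK}. We are not aware of an earlier proof.

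\smallskip
\paragraph{\bf Origin of the tools}
The Christoffel formula on the circle is classical, see \cite{GM}, and the second inequality in \eqref{C4} is of the type studied in \cite{NTZ}. Renormalization of recurrence coefficients goes back to work on Julia sets \cite{BBM}. Right limits come from \cite{LS}; see \cite{BRZ} for OPUC. Lemma~\ref{lem:refl} belongs to the $\ell^2$ theory of the nonlinear Fourier transform \cite{TT}. It is a familiar principle of scattering theory that a Darboux transformation multiplies the reflection coefficient by a Blaschke factor \cite{DT}. Equations like \eqref{cohom} appear in the spectral theory of cocycles over odometers \cite{Que}, and we study \eqref{cohom} with a variation inequality in the manner of \cite{LY}. The use of Hal\'asz polynomials to bound $E_n$ is borrowed from \cite{BKS}.

\smallskip
\paragraph{\bf Open questions}
The following problems are not settled here.
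\begin{itemize}[leftmargin=*]\setlength\itemsep{.3em}
\item Our proof depends on \eqref{div}. We do not know whether Theorem~\ref{thm:main} holds for all sequences with $n_{k+1}\ge3n_k$.
\item The exponent in Theorem~\ref{thm:rate} comes from a compactness argument, and we do not know its optimal value.
\end{itemize}

\subsection{Notations}
When no measure is indicated, $\int f$, $\|f\|$, $\hat f$ and the size $|Z|$ of a set $Z\subset\bT$ refer to the normalized Lebesgue measure, and $\|\cdot\|$ is the $L^2$-norm. The total variation of $f$ on $\bT$ is $\Var f$. Constants $C,c>0$ may change from one occurrence to the next. They are absolute, except in Section~\ref{sec:rate} where they depend on $(a,q)$.

We write $\cL_qf(w)=\frac1q\sum_{z^q=w}f(z)$. Then $(\cL_qf)(z^q)$ is the orthogonal projection of $f$ on the functions of $z^q$, and $\Var\cL_qf\le q^{-1}\Var f$ for smooth $f$. Finally, we put
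\[
\Theta_j(z)=\prod_{l<j}B_l(z^{n_l}).
\]
This is a finite Blaschke product of degree at most $\sum_{l<j}n_l\le n_j/2$.

\section{Right limits; Proof of Theorem~\ref{thm:main}}\label{sec:suff}

This section has four parts.
\begin{itemize}[leftmargin=*]\setlength\itemsep{.3em}
\item Section~\ref{sec:apriori} gives two a priori bounds, valid for all coefficients $a_k$.
\item Section~\ref{sec:step} proves Proposition~\ref{prop:step}.
\item Section~\ref{sec:cocycle} proves Proposition~\ref{prop:cocycle}.
\item Section~\ref{sec:proof} concludes, taking Proposition~\ref{prop:persist} for granted.
\end{itemize}

\subsection{A priori bounds}\label{sec:apriori}
Recall that $E_n(\nu)$ is the minimum of $\int|P|^2\dd\nu$ over polynomials with $\deg P\le n$ and $P(0)=1$. By \eqref{C2}, \eqref{renorm} and Fact~\ref{fact:sieve},
\begin{equation}\label{lowE}
E_m(\mu_j)\ge\frac{E_{\lfloor(m+1)/q_j\rfloor}(\mu_{j+1})}{1+|\zeta_j|^2},\qquad m\ge0 .
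\end{equation}
For an upper bound, we use the following result of Hal\'asz \cite{Hal}, in the form recorded in \cite[Sec.~3]{BKS}.

\begin{fact}\label{fact:Hal}
For every $d\ge1$ there is a polynomial $\mathcal H_d$ of degree at most $d$ with $\mathcal H_d(0)=1$, $\mathcal H_d(1)=0$ and $\max_{\bT}|\mathcal H_d|\le1+2/d$.
\end{fact}

\begin{lemma}\label{lem:dyadic}
For all $i,N\ge1$, one has $\prod_{N<n\le2N}(1-|x_n(\mu_i)|^2)\ge e^{-4}/8$.
\end{lemma}

\begin{proof}
Each $\mu_i$ satisfies the same hypotheses as $\mu$, so we take $i=1$. The product equals $E_{2N}/E_N$. For $N=1$, two applications of \eqref{lowE} give $E_2\ge1/4$. For $N\ge2$, choose $j$ with $2n_j\le N<2n_{j+1}$, and put
\[
H=\prod_{l<j}(1-\bar\zeta_lz^{n_l}),\qquad\kappa=\prod_{l<j}(1+|\zeta_l|^2),\qquad\text{so that}\qquad\kappa\mu=|H|^2S_{n_j}\mu_j .
\]
The function $P=H^{-1}\prod_{l<j}\mathcal H_{2^{j-l}}(\bar\zeta_lz^{n_l})$ is a polynomial with $P(0)=1$ and $\deg P\le\sum_{l<j}2^{j-l}n_l\le2n_j$. Therefore
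\[
\kappa E_N(\mu)\le\max_\bT|HP|^2\le\prod_{h\ge1}(1+2^{1-h})^2\le e^4 .
\]
In the other direction, $2N+\deg H<(4q_j+1)n_j$, so that $\kappa E_{2N}(\mu)\ge E_{2N+\deg H}(S_{n_j}\mu_j)\ge E_{4q_j}(\mu_j)$. Three applications of \eqref{lowE} reduce the index $4q_j$ to $4$, then to at most $1$, then to $0$. Hence $E_{4q_j}(\mu_j)\ge1/8$.
\end{proof}

The second bound is used in Section~\ref{sec:nec}.

\begin{lemma}\label{lem:K}
For every measure $\nu$ of the form \eqref{Riesz}, with any value of $n_1$, one has $0\le\log K_m(\zeta,\zeta)\le C\log^2(m+1)$ for all $m\ge1$ and $|\zeta|\le1$.
\end{lemma}

\begin{proof}
The lower bound holds since $\varphi_0=1$. As $n_k-\sum_{l<k}n_l>n_k/2$, the moments of $\nu$ of order at most $m$ are those of the product $w$ of the factors with $n_k\le2m$. There are at most $h=1+\log_3(2m)$ such factors. Let $\epsilon=1/(2h(m+1))$, and let $Z$ be the set where $|z^{n_k}-\zeta_k|<\epsilon$ for one of them. Then $|Z|\le h\epsilon=1/(2(m+1))$, and $w\ge(\epsilon^2/2)^h$ outside $Z$.

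If $\deg P\le m$, then $|P|^2\le(m+1)\|P\|^2$ on $\overline\bD$. So $\int_Z|P|^2\le\frac12\|P\|^2$, and
\[
\int|P|^2\dd\nu=\int|P|^2w\ge\tfrac12(\epsilon^2/2)^h\|P\|^2\ge\frac{(\epsilon^2/2)^h}{2(m+1)}|P(\zeta)|^2 .
\]
The claim follows because $K_m(\zeta,\zeta)$ is the maximum of $|P(\zeta)|^2/\int|P|^2\dd\nu$.
\end{proof}

\subsection{One step of the recursion; proof of Proposition~\ref{prop:step}}\label{sec:step}
Any window of fixed length which is far enough from the origin lies in an interval $(M,2M]$. So \eqref{ell2} follows from Lemma~\ref{lem:dyadic}.

Let $\beta_n,\beta_n'$ be the Schur functions attached to $y,y'$ in Lemma~\ref{lem:refl}. Convergence of the Schur parameters implies locally uniform convergence of the Schur functions. Hence $b_{N+n}(\cdot\,;\mu_j)\to\beta_n$ and $b_{N'+n}(\cdot\,;\mu_{j+1})\to\beta'_n$ in $\bD$, for every $n\in\bZ$.

Write $q=q_j$ and $\zeta=\zeta_j$. For fixed $p\in\bZ$ and $L\ge1$, apply \eqref{C4} to $\nu=S_q\mu_{j+1}$ with $n=q(N'+p)$. By Fact~\ref{fact:sieve}, $b_n(z;\nu)=b_{N'+p}(z^q;\mu_{j+1})$. Moreover, $\tilde\nu$ is a multiple of $\mu_j$ and $n-1=N+qp-r$. In the limit $N\to\infty$, we get
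\[
\big|(z-\zeta)\beta_{qp-r}(z)-(1-\bar\zeta z)\beta_p'(z^q)\big|\le4L^{-1/2}+4\sum_{0\le l<L}|y'_{p-l}| .
\]
This holds in $\bD$, and so almost everywhere on $\bT$. On $\bT$, multiply the expression inside the modulus by $z^{-qp}$, let $p\to+\infty$ and then $L\to\infty$. Since $y_p'\to0$, we obtain $(z-\zeta)z^{-r}R[y](z)=(1-\bar\zeta z)R[y'](z^q)$. \qed

\subsection{The cohomological equation; proof of Proposition~\ref{prop:cocycle}}\label{sec:cocycle}
With $\mathbf r_j=\sum_{l<j}r_ln_l$, iterating \eqref{cohom} gives
\begin{equation}\label{iter}
z^{-\mathbf r_j}\Theta_j(z)R_1(z)=R_j(z^{n_j}).
\end{equation}
Thus $|R_1|$ is a function of $z^{n_j}$ for every $j$, so it is constant. We normalize so that $|R_j|=1$ for all $j$.

\medskip
\paragraph{\bf The functions $R_j$ are asymptotically monomials}
The set
\[
\mathcal D=\Big\{u\in H^2:\ \|u\|\le1,\ \sum_{m\ge0}m|\hat u(m)|^2\le\tfrac23\Big\}
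\]
is compact in $L^2$. For an inner function $u$, the sum $\sum m|\hat u(m)|^2$ is the trace of the projection onto $H^2\ominus uH^2$. Hence the only unimodular elements of $\mathcal D$ are constants.

Let $\epsilon>0$. A Fej\'er mean of $R_1$ provides an integer $d$ and a polynomial $P$ with $|P|\le1$ on $\bT$ and $\|z^dR_1-P\|\le\epsilon$. The function $f=P\Theta_j$ satisfies
\[
\sum_{m\ge0}m|\hat f(m)|^2=\int zf'\bar f\le\max_\bT|P'|+\int|\Theta_j'|\le\max_\bT|P'|+\frac{n_j}2 .
\]
Write $\mathbf r_j+d=pn_j+r$ with $0\le r<n_j$, and put $u(z)=\sum_{m\ge0}\hat f(r+mn_j)z^m$. By the last display, $u\in\mathcal D$ when $j$ is large. By \eqref{iter}, $\|z^{r+pn_j}R_j(z^{n_j})-f\|\le\epsilon$. Keeping only the Fourier coefficients in $r+n_j\bZ$, we find $\|z^pR_j-u\|\le\epsilon$.

Since $\epsilon$ is arbitrary and $\mathcal D$ is compact, there are $p_j\in\bZ$ and $\gamma_j\in\bT$ such that $U_j=\gamma_jz^{p_j}R_j\to1$ in $L^2$. Equation \eqref{cohom} becomes
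\begin{equation}\label{U}
g_j(z)U_j(z)=U_{j+1}(z^{q_j}),
\end{equation}
where $g_j$ is $B_j$ times a unimodular monomial. In particular $g_j\to1$ in $L^2$. By \eqref{Bv}, $|\hat B_j(m)|\le1/2$ for $m\notin\{0,1\}$. So the large indices split into two sets $J_0$ and $J_1$, possibly finite, such that for some $\lambda_j\in\bT$,
\[
g_j=\lambda_jB_j/z\ \text{ and }\ \zeta_j\to0\ \text{ along }J_0,\qquad\qquad g_j=\lambda_jB_j\ \text{ and }\ |\zeta_j|\to1\ \text{ along }J_1 .
\]
Fix $i$ so large that every $j\ge i$ lies in $J_0\cup J_1$, satisfies $\|U_j-1\|\le\frac1{200}$, and has $|\zeta_j|\le\frac14$ if $j\in J_0$.

\medskip
\paragraph{\bf The sum over $J_1$}
Define smooth functions by $u_i=1$ and $u_{j+1}=\cL_{q_j}(g_ju_j)$. Then $|u_j|\le1$. By \eqref{U}, the $U_j$ obey the same recursion, which is a contraction of $L^2$. Hence
\begin{equation}\label{near1}
\|u_j-1\|\le\|1-U_i\|+\|U_j-1\|\le\tfrac1{100},\qquad j\ge i .
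\end{equation}
If $|\zeta_j|<1$, the derivative of $\arg B_j(e^{i\theta})$ is the Poisson kernel at $\zeta_j$, which lies in $[0,2]$ when $|\zeta_j|\le\frac14$. So $\Var g_j\le2\pi$ for all $j\ge i$. Thus $\Var u_{j+1}\le\frac13(2\pi+\Var u_j)$, and by induction $\Var u_j\le\pi$.

Let $\omega$ be a $q_j$-th root of unity with argument in $[2\pi/3,\pi]$, and let $z\in\bT$. Both arcs between $z$ and $\omega z$ have measure at least $1/3$. By \eqref{near1}, each of them contains a point where $|u_j-1|\le\frac1{50}$. Going once around the circle, we obtain
\[
\pi\ge2|u_j(z)-1|+2|u_j(\omega z)-1|-\tfrac4{50}\ge4-2|u_j(z)+u_j(\omega z)|-\tfrac4{50} .
\]
It follows that
\begin{equation}\label{third}
|u_j(z)+u_j(\omega z)|\ge\tfrac13\qquad\text{for all }z\in\bT .
\end{equation}

Now take $j\in J_1$ with $|\zeta_j|<1$, and let $Z_j=\{z\in\bT:|g_j(z)+1|\le\frac1{20}\}$. The map $g_j$ sends $\bT$ onto $\bT$ and $|g_j'|\le2/(1-|\zeta_j|)$, so $|Z_j|\ge c(1-|\zeta_j|)$. By \eqref{Bv},
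\[
|g_j(z)-\hat g_j(0)|=\frac{1-|\zeta_j|^2}{|z-\zeta_j|},\qquad z\in\bT,
\]
and $\hat g_j(0)\to1$. For large $j$ and $z\in Z_j$, this gives first $|z-\zeta_j|\le1-|\zeta_j|^2$, then $|\omega z-\zeta_j|\ge1$, and finally $|g_j(\omega z)-1|\le\frac1{20}$. By \eqref{third}, the function $f=g_ju_j$ therefore satisfies $|f(z)-f(\omega z)|\ge\frac15$ on $Z_j$. Since $u_{j+1}(z^{q_j})$ is the projection of $f$ and is invariant under $z\mapsto\omega z$,
\[
\|u_j\|^2-\|u_{j+1}\|^2=\|f-u_{j+1}(z^{q_j})\|^2\ge\tfrac14\|f-f(\omega\,\cdot)\|^2\ge c(1-|\zeta_j|).
\]
The sequence $\|u_j\|$ is non-increasing, so $\sum_{j\in J_1}(1-|\zeta_j|)<\infty$.

\medskip
\paragraph{\bf The sum over $J_0$}
By \eqref{U}, the product $\prod_{l\le j<k}g_j(z^{n_j})=U_k(z^{n_k})/U_l(z^{n_l})$ tends to $1$ in $L^2$ as $l\to\infty$, uniformly in $k\ge l$. Its factors with $j\in J_1$ form an inner function whose mean has modulus $\prod_{j\in J_1\cap[l,k)}|\zeta_j|$. This tends to $1$ by the previous step, so this inner function is within $o(1)$ of a unimodular constant. After increasing $i$, we conclude that
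\[
\Gamma_{l,k}:=\Big|\int\prod_{j\in J_0\cap[l,k)}g_j(z^{n_j})\Big|\ge\frac12\qquad\text{for all }k\ge l\ge i .
\]
Let $l\in J_0\cap[i,k)$. The factors with $j>l$ are functions of $z^{n_{l+1}}$, so in this integral we may replace $g_l(z^{n_l})$ by $(\cL_{q_l}g_l)(z^{n_{l+1}})$. Since $q_l\ge3$, formula \eqref{Bv} gives $|\cL_{q_l}(B_l/z)-(1-|\zeta_l|^2)|\le|\zeta_l|^3$ on $\bT$. Hence
\[
\Gamma_{l,k}\le(1-|\zeta_l|^2)\Gamma_{l+1,k}+|\zeta_l|^3\le\Gamma_{l+1,k}-\tfrac14|\zeta_l|^2 .
\]
For $l\notin J_0$ one has $\Gamma_{l,k}=\Gamma_{l+1,k}$. Summing over $l$ gives $\sum_{l\in J_0\cap[i,k)}|\zeta_l|^2\le2$ for every $k$. Together with the previous step, this proves that $\sum v_j<\infty$. \qed

\subsection{Conclusion}\label{sec:proof}
Suppose that $\mu$ is not in the Nevai class, and choose $N_1\to\infty$ along which it has a non-zero right limit. Define $N_{j+1}$ and $r_j$ by $N_j+1=q_jN_{j+1}+r_j$ with $0\le r_j<q_j$. After a diagonal extraction, each $r_j$ is eventually constant and each $\mu_j$ has a right limit $y^j$ along $N_j$. By Proposition~\ref{prop:step} and Lemma~\ref{lem:refl}, the functions $R_j=R[y^j]$ solve \eqref{cohom} and $R_1\ne0$. So $\sum v_j<\infty$ by Proposition~\ref{prop:cocycle}.

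If we also had $\zeta_j\to0$, then $\sum|\zeta_j|^2<\infty$. Iterating \eqref{lowE} would give $E_m(\mu)\ge\prod_j(1+|\zeta_j|^2)^{-1}>0$ for all $m$, and so $(\alpha_n)\in\ell^2$, a contradiction. Thus both conditions of Theorem~\ref{thm:main} fail.

Conversely, suppose that both conditions fail. By Proposition~\ref{prop:persist}, some $\mu_j$ has a non-zero right limit. If $j>1$, then Proposition~\ref{prop:step} with $r=0$ and Lemma~\ref{lem:refl} show that $\mu_{j-1}$ has one too. By descending induction, $\mu$ is not in the Nevai class. \qed

\section{Persistence; Proof of Proposition~\ref{prop:persist}}\label{sec:nec}

\subsection{Main steps}
Assume that $\sum v_j<\infty$, that $\zeta_j\not\to0$ and, for a contradiction, that every $\mu_j$ is in the Nevai class. We fix a large integer $h$ and a small $\delta>0$, to be chosen at the end. Replacing $\mu$ by one of the $\mu_j$, we can assume that
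\begin{equation}\label{small}
8\sum_{j\ge1}v_j\le\frac\delta2 .
\end{equation}
Since $v_j\to0$ and $\zeta_j\not\to0$, we have $\limsup|\zeta_j|=1$. So we can fix $k>h$ such that
\begin{equation}\label{k}
|\zeta_k|\ge\tfrac9{10}\qquad\text{and}\qquad|x_n(\mu)|\le\tfrac\delta2\quad\text{for all }n\ge n_k/2 .
\end{equation}

We insert the factors $k,k-1,\dots,1$ one at a time. By \eqref{C3}, a factor with $|\zeta_j|$ near $1$ roughly shifts the coefficients by $n_j$, while a factor with $\zeta_j$ near $0$ leaves them in place. The next definition compensates for these shifts.

\begin{definition}\label{def:F}
Let $d_j=1$ if $|\zeta_j|\ge\frac12$, and $d_j=0$ otherwise. For $1\le j\le k+1$, put
\[
\nu_j=\prod_{j\le l\le k}|z^{n_l}-\zeta_l|^2\;S_{n_{k+1}}\mu_{k+1},\qquad D_j=\sum_{j\le l\le k}d_ln_l<\tfrac32n_k .
\]
For integers $N\ge2n_k$, define
\[
X_j(N)=|x_{N-D_j}(\nu_j)|,\qquad F_j(N)=\log E_{N-D_j}(\nu_j),
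\]
and, for $j\le k$,
\[
\tau_j=F_j-F_{j+1},\qquad\sigma_j=\delta+F_1-F_j=\delta+\sum_{l<j}\tau_l .
\]
A \underline{$j$-block} is an interval of integers $[pn_j,(p+1)n_j)$. It is \underline{terminal} if it is the last one in its $(j+1)$-block, that is, if $q_j\mid p+1$.
\end{definition}

The measure $\nu_j$ is a multiple of $S_{n_j}\mu_j$, and $n_j\mid D_j$. So $F_j$ is non-increasing and constant on $j$-blocks. Consequently:
\begin{equation}\label{mono}
\begin{gathered}
\text{$\sigma_j$ is non-increasing on each $j$-block;}\\
\text{$\tau_j$ is constant on each $j$-block and non-increasing on each $(j+1)$-block.}
\end{gathered}
\end{equation}

The quantity $\sigma_j$ measures the total effect of the factors $l<j$. Since $\mu$ is in the Nevai class, these factors have to erase every coefficient created by the factor $j$. This gives a lower bound for $\sigma_j$, which we prove in Section~\ref{sec:onestep}.

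\begin{lemma}\label{lem:erase}
Let $1\le j\le k$. Then $\sigma_j\ge\delta/2$, and the following holds.
\begin{itemize}[leftmargin=*]
\item If $d_j=0$, then $|\tau_j|\le8v_j$.
\item If $d_j=1$, then $\tau_j\ge0$, and $\sigma_j\ge\log(2-e^{-\tau_j})$ on every non-terminal $j$-block contained in $[2n_k,\infty)$.
\end{itemize}
\end{lemma}

In Section~\ref{sec:compare}, we deduce that an average of $\sigma_{k-h}$ is at least of order $2.7^{-h}$. On the other hand, by Lemma~\ref{lem:K}, it is at most of order $2.8^{-h}+\delta$.

\subsection{One-step estimates; proof of Lemma~\ref{lem:erase}}\label{sec:onestep}
Fix $j\le k$. We use the notations of Lemma~\ref{lem:Chr} with $\zeta=\zeta_j$ and $\nu=S_{q_j}\mu_{j+1}$. Up to a common constant factor, $\nu_{j+1}=S_{n_j}\nu$ and $\nu_j=S_{n_j}\tilde\nu$. For $N\ge2n_k$, let $m=\lfloor(N-D_{j+1})/n_j\rfloor$. By Fact~\ref{fact:sieve},
\begin{equation}\label{dict}
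\tau_j(N)=\log\frac{\tilde E_{m-d_j}}{E_m},\qquad\text{and if $n_j\mid N$,}\qquad X_{j+1}(N)=|x_m|,\quad X_j(N)=|\tilde x_{m-d_j}| .
\end{equation}
When $n_j\mid N$, we have $q_j\mid m$ if and only if $n_{j+1}\mid N$. We first show that
\begin{equation}\label{loss}
\log\big(1+X_{j+1}(N)\big)\le\log\big(1+X_j(N)\big)+\tau_j(N-1)+8v_j\qquad\text{if }N>2n_k\text{ and }n_{j+1}\mid N .
\end{equation}

\paragraph{\bf Case $d_j=0$}
Here $|\zeta|<\frac12$ and $|\zeta|^2\le\frac43v_j$. By \eqref{Szego}, \eqref{C1} and \eqref{C2},
\[
\frac{\tilde E_m}{E_m}-1=|\zeta|^2\big(t_m-(1-t_m)|x_{m+1}|^2\big)+2\Re\big(\zeta\,\bar x_{m+1}s_m\big).
\]
If $x_{m+1}\ne0$, then $q_j\mid m+1$. In this case $\varphi_m=z^2\varphi_{m-2}$, and $|s_m|\le\sqrt{t_m}\le|\zeta|^2$. So $|\tilde E_m/E_m-1|\le2|\zeta|^2\le\frac12$ for every $m$, whence $|\tau_j|\le4|\zeta|^2\le8v_j$.

If $q_j\mid m$, then $x_{m+1}=0$ and $\tilde x_m=t'_mb_m(\zeta)$ by \eqref{C3}. Moreover, $b_m$ is a Schur function of $z^{q_j}$ with $b_m(0)=x_m$, so the Schwarz lemma gives $|b_m(\zeta)-x_m|\le2|\zeta|^3\le|\zeta|^2$. As $t_m'\ge1-|\zeta|^2$, we get $|\tilde x_m|\ge|x_m|-2|\zeta|^2$. Since $6|\zeta|^2\le8v_j$, this proves \eqref{loss}.

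\medskip
\paragraph{\bf Case $d_j=1$}
Here $1-|\zeta|^2\le4v_j$. By \eqref{dict} and \eqref{C2},
\begin{equation}\label{tau}
\tau_j(N)=-\log(1-t_m)=\log K_m-\log K_{m-1}\ge0 .
\end{equation}
Let $n_j\mid N$ and $N>2n_k$, and put $t=t_{m-1}=1-e^{-\tau_j(N-1)}$. By \eqref{C3} and \eqref{C1},
\[
X_j(N)\ge|\zeta|(1-t)X_{j+1}(N)-t-\tfrac12(1-|\zeta|^2).
\]
Hence $(1-t)(1+X_{j+1}(N))\le1+X_j(N)+2(1-|\zeta|^2)\le(1+X_j(N))(1+8v_j)$, which gives \eqref{loss}. If in addition $n_{j+1}\nmid N$, then $x_m=0$, and the same two formulae give
\begin{equation}\label{create}
X_j(N)=|s_{m-1}|\ge t=1-e^{-\tau_j(N-1)} .
\end{equation}

\paragraph{\bf End of the proof}
In both cases $\tau_l\ge-8v_l$, so $\sigma_j\ge\delta/2$ by \eqref{small}. Let $d_j=1$, and let $[N-n_j,N)\subset[2n_k,\infty)$ be a non-terminal $j$-block. Then \eqref{create} holds, and \eqref{loss} applies at $N$ for every index $l<j$. Summing these inequalities and using \eqref{small}, we find
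\[
\log\big(2-e^{-\tau_j(N-1)}\big)\le\log\big(1+X_j(N)\big)\le X_1(N)+\sum_{l<j}\tau_l(N-1)+\frac\delta2 .
\]
Since $N-D_1\ge n_k/2$, we have $X_1(N)\le\delta/2$ by \eqref{k}. So the right-hand side is at most $\sigma_j(N-1)$. By \eqref{mono}, the inequality extends from the point $N-1$ to the whole block. \qed

\subsection{Comparison of the two rates}\label{sec:compare}
Let $\cI=[mn_k,(m+1)n_k)$, where $m=2$ if $q_k\ge4$ and $m=3$ if $q_k=3$. This is a non-terminal $k$-block. For $f\ge0$, we consider the truncated average
\[
\langle f\rangle=\frac1{n_k}\sum_{N\in\cI}f(N)\wedge\tfrac1{20} .
\]

\paragraph{\bf The top level}
We have $d_k=1$ and $D_{k+1}=0$. By Lemma~\ref{lem:erase} and \eqref{tau}, $\sigma_k\ge\log(1+t_m)$ on $\cI$, where $t_m$ refers to $\zeta_k$ and $S_{q_k}\mu_{k+1}$. For this measure, $\varphi_n=z^n$ for $n\le2$. If $q_k=3$, then $|x_3|=|x_1(\mu_{k+1})|=|a_{k+1}|/2$, so $|\varphi_3(\zeta_k)|\ge|\zeta_k|^3-\frac12$. In both cases, \eqref{k} gives $|\varphi_m(\zeta_k)|\ge\frac15$, while $K_{m-1}\le3$. Hence $t_m\ge\frac1{100}$ and
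\begin{equation}\label{top}
\langle\sigma_k\rangle\ge\tfrac1{200}.
\end{equation}

\paragraph{\bf From one level to the next}
We claim that
\begin{equation}\label{growth}
\langle\sigma_{j+1}\rangle\le2.7\,\langle\sigma_j\rangle,\qquad1\le j<k .
\end{equation}
If $d_j=0$, then $\tau_j\le\delta/2\le\sigma_j$, so $\sigma_{j+1}\le2\sigma_j$. Let $d_j=1$. By convexity, $-\log(2-e^\sigma)\le1.1\,\sigma$ for $0\le\sigma\le\frac1{20}$. So Lemma~\ref{lem:erase} shows that $\tau_j\wedge\frac1{20}\le1.1\,(\sigma_j\wedge\frac1{20})$ on the non-terminal $j$-blocks in $\cI$. Let $\cJ\subset\cI$ be a $(j+1)$-block, and let $\cJ'$ be $\cJ$ without its terminal $j$-block. Since $\tau_j$ is non-increasing on $\cJ$,
\[
\sum_{\cJ}\tau_j\wedge\tfrac1{20}\le\frac{q_j}{q_j-1}\sum_{\cJ'}\tau_j\wedge\tfrac1{20}\le1.65\sum_{\cJ}\sigma_j\wedge\tfrac1{20}.
\]
These blocks partition $\cI$. Therefore $\langle\sigma_{j+1}\rangle\le\langle\sigma_j\rangle+\langle\tau_j\rangle\le2.65\,\langle\sigma_j\rangle$, which proves \eqref{growth}.

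\medskip
\paragraph{\bf The upper bound}
Let $l<k$ and $d_l=1$. By \eqref{tau}, the sum of $\tau_l$ over $\cI\subset[0,4n_k)$ telescopes. Lemma~\ref{lem:K}, applied to the Riesz product $S_{q_l}\mu_{l+1}$, gives
\[
\frac1{n_k}\sum_{N\in\cI}\tau_l(N)\le\frac{n_l}{n_k}\log K_{4n_k/n_l}(\zeta_l,\zeta_l)\le C\Big(\frac{n_l}{n_k}\Big)^{0.95}\le C\,2.8^{-(k-l)} .
\]
The indices with $d_l=0$ contribute at most $\delta/2$ in total to $\sigma_{k-h}$. Hence $\langle\sigma_{k-h}\rangle\le2\delta+C\,2.8^{-h}$. With \eqref{top} and \eqref{growth}, we arrive at
\[
\tfrac1{200}\le2.7^{h}\big(2\delta+C\,2.8^{-h}\big).
\]
As $C$ is absolute, this is false if we first choose $h$ large and then $\delta$ small. Proposition~\ref{prop:persist} follows, and the proof of Theorem~\ref{thm:main} is complete. \qed

\section{Self-similar products; Proofs of Theorems~\ref{thm:rate} and~\ref{thm:GV}}\label{sec:self}
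In this section $\mu=\mu_{a,q}$, so that $n_j=q^{j-1}$ and $\mu_j=\mu$, $\zeta_j=\zeta$, $B_j=B$ for all $j$. We write $x_n=x_n(\mu)$ and $y_n=x_n(S_q\mu)$, both extended by $0$ for $n<0$. The quantities $t_n,t'_n,s_n$ refer to $S_q\mu$. By \eqref{renorm} and \eqref{C3},
\begin{equation}\label{fixed}
x_n=s_n-\bar\zeta(1-t_n)y_{n+1},\qquad n\ge0 .
\end{equation}

\subsection{Power decay}\label{sec:rate}
Here $0<|\zeta|<1$. Let $M(N)=\sup_{n\ge N}|x_n|$, which tends to $0$ by Theorem~\ref{thm:main}. We compare \eqref{fixed} with its linearization, the operator on $\ell^\infty(\bZ)$ given by
\[
(Tf)_n=\sum_{p\in\bZ}\overline{\hat B(n+1-qp)}\,f_p .
\]
By \eqref{Bv}, for $N\ge1$,
\begin{equation}\label{local}
\sup_{n\ge2qN}|(Tf)_n|\le3\sup_{p\ge N}|f_p|+2|\zeta|^N\|f\|_{\ell^\infty}.
\end{equation}

\begin{lemma}\label{lem:T}
The norm of $T^L$ on $\ell^\infty(\bZ)$ tends to $0$ as $L\to\infty$.
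\end{lemma}

\begin{proof}
The kernel of $T^L$ is the conjugate of $\hat\Theta_{L+1}(n+1+q+\dots+q^{L-1}-q^Lp)$. So its norm equals
\[
\max_{0\le r<q^L}\sum_{p\ge0}|\hat\Theta_{L+1}(r+q^Lp)| .
\]
Fix $1<\varrho<1/|\zeta|$. We have $|B(z)|\le|z|^C$ for $1\le|z|\le\varrho$, so $\Theta_{L+1}$ is bounded on the circle $|z|^{q^L}=\varrho$, uniformly in $L$. Hence $|\hat\Theta_{L+1}(r+q^Lp)|\le C\varrho^{-p}$, and it suffices to show that $\max_r\pi_L(r)\to0$, where $\pi_L(r)=\sum_p|\hat\Theta_{L+1}(r+q^Lp)|^2$.

Let $V_{L,r}$ be the space of those $f\in L^2$ for which $z^{-r}\Theta_{L+1}f$ is a function of $z^{q^L}$. Then $\pi_L(r)$ is the squared norm of the projection of $1$ on $V_{L,r}$, and $V_{L+1,r'}\subset V_{L,r}$ if $r'\equiv r$ modulo $q^L$. Suppose that $\max_r\pi_L(r)\not\to0$. By K\H{o}nig's lemma, there are digits $r_j\in\{0,\dots,q-1\}$ such that $\pi_L(\sum_{j\le L}r_jq^{j-1})$ is bounded below by a positive constant. The corresponding decreasing spaces then have a common element $R_1\ne0$. This yields a solution of \eqref{cohom}, contradicting Proposition~\ref{prop:cocycle}.
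\end{proof}

\begin{lemma}\label{lem:error}
The sequence $e=x-Tx$ is bounded, and $|e_n|\le C(M(N)^2+|\zeta|^N)$ for $n\ge2qN$.
\end{lemma}

\begin{proof}
Boundedness is clear. Let $w_n=b_n(\zeta;S_q\mu)$. Since $s_n=t_n'w_n$ and $t_n\le|w_n|^2$, formulae \eqref{fixed} and \eqref{C1} give
\[
\big|x_n-(1-|\zeta|^2)w_n+\bar\zeta y_{n+1}\big|\le2|w_n|^2,\qquad\text{while}\qquad(Tx)_n=(1-|\zeta|^2)\sum_{l\ge0}\zeta^ly_{n-l}-\bar\zeta y_{n+1}.
\]
By \eqref{Szego}, $|w_n|\le|\zeta||w_{n-1}|+|y_n|$. As $|y_n|\le M(N)$ for $n\ge qN$, it follows that $|w_n|\le CM(N)+|\zeta|^{n-qN}$ in this range. Again by \eqref{Szego}, for $n>qN$,
\[
|w_n-\zeta w_{n-1}-y_n|=|\bar y_n\zeta w_{n-1}w_n|\le C\big(M(N)^2+|\zeta|^{2(n-qN)}\big).
\]
Summing a geometric series, we get $|w_n-\sum_{l\ge0}\zeta^ly_{n-l}|\le C(M(N)^2+|\zeta|^{n-qN})$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
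Fix $L$ such that $T^L$ has norm at most $\frac14$, and let $Q=(2q)^L$. Write
\[
x=T^L(x\mathbf 1_{[N,\infty)})+T^L(x\mathbf 1_{[0,N)})+\sum_{0\le l<L}T^le .
\]
We bound the first term by the norm of $T^L$, and the others by iterating \eqref{local} and using Lemma~\ref{lem:error}. This gives
\[
M(QN)\le\tfrac14M(N)+C\big(M(N)^2+|\zeta|^N\big).
\]
Since $M(N)\to0$, we have $M(QN)\le\frac12M(N)+C|\zeta|^N$ for large $N$, and so $M(N)=O(N^{-c})$.

For $p>2$, Lemma~\ref{lem:dyadic} gives $\sum_{N<n\le2N}|x_n|^p\le CM(N)^{p-2}$, which is summable over dyadic $N$. Finally, $\mu$ is singular, so $(\alpha_n)\notin\ell^2$ by Szeg\H{o}'s theorem.
\end{proof}

\subsection{The Gr\"unbaum--Vel\'azquez conjecture}\label{sec:GV}
Now $q$ is even and $a=1$, so $\zeta=-1$. The measure $\mu$ is invariant under conjugation, so the numbers $\xi_n=-x_n$ are real, and $\xi_n=\alpha_{n-1}$ for $n\ge1$.

\medskip
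\paragraph{\bf Proof of formula \eqref{closed}}
Define $\ell_0=0$ and $\ell_n=K_{n-1}(1,1;\mu)/\varphi_n(1;\mu)^2$ for $n\ge1$. We have $\Phi_n^*(1)=\Phi_n(1)$, so \eqref{Szego} gives $\varphi_n(1)^2=\varphi_{n-1}(1)^2(1-\xi_n)/(1+\xi_n)$. Hence
\begin{equation}\label{ellrec}
\ell_n=(\ell_{n-1}+1)\frac{1+\xi_n}{1-\xi_n},\qquad n\ge1 .
\end{equation}
This is equivalent to \eqref{closed}. It remains to check that these numbers $\ell_n$ obey \eqref{ell}.

Fix $n\ge0$ and put $\lambda=q\ell_n$, $\lambda'=q\ell_{n+1}$. Since $q$ is even, Fact~\ref{fact:sieve} shows that for $0\le r<q$,
\[
\varphi_{qn+r}(-1;S_q\mu)=(-1)^r\varphi_n(1;\mu),\qquad\varphi^*_{qn+r}(-1;S_q\mu)=\varphi_n(1;\mu).
\]
Thus $t_{qn+r}=1/(\lambda+r+1)$ and $s_{qn+r}=(-1)^rt_{qn+r}$. Equation \eqref{fixed} becomes
\begin{equation}\label{xi1}
\xi_{qn+r}=\frac{(-1)^{r+1}}{\lambda+r+1}\quad\text{for }0\le r\le q-2,\qquad1-\xi_{qn+q-1}=\frac{\lambda+q-1}{\lambda+q}(1-\xi_{n+1}).
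\end{equation}
By \eqref{ellrec}, $1-\xi_{n+1}=2(\lambda+q)/(\lambda'+\lambda+q)$, so that
\begin{equation}\label{xi2}
\xi_{qn+q-1}=\frac{\lambda'-\lambda-q+2}{\lambda'+\lambda+q}.
\end{equation}
Therefore the ratio $(1+\xi_{qn+r})/(1-\xi_{qn+r})$ equals
\[
\frac{\lambda+r+2}{\lambda+r}\ \ (r\le q-2\text{ odd}),\qquad\frac{\lambda+r}{\lambda+r+2}\ \ (r\le q-2\text{ even}),\qquad\frac{\lambda'+1}{\lambda+q-1}\ \ (r=q-1),\qquad\frac{\lambda'}{\lambda'+2}\ \ (r=q).
\]
Suppose that $\ell_{qn}=\lambda$, which is true for $n=0$. Applying \eqref{ellrec} for $r=1,\dots,q-2$ in turn, we get $\ell_{qn+r}=\lambda+r+2$ for odd $r$ and $\ell_{qn+r}=\lambda+r$ for even $r$. The last two ratios then give $\ell_{q(n+1)-1}=\lambda'+1$ and $\ell_{q(n+1)}=\lambda'$. By induction on $n$, this proves \eqref{ell}.

\medskip
\paragraph{\bf Comparison with the conjecture}
Let $q=4$, and let $\operatorname{ord}$ denote the $2$-adic valuation. In \cite[Sec.~6--7]{GV}, a sequence of integers is defined by $A_1=13$ and
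\begin{equation}\label{A}
A_{p+1}-A_p=8+\tfrac{32}3\big((-2)^j-1\big)\qquad\text{if }p\equiv\tfrac13\big((-2)^j-1\big)\pmod{2^{j+1}},
\end{equation}
that is, if $j=\operatorname{ord}(3p+1)$. The conjecture states that $(\xi_1,\xi_2,\xi_3)=(\frac12,-\frac13,\frac58)$ is followed, for $p=1,2,\dots$, by the eight values
\begin{equation}\label{conj}
(\xi_{8p-4},\dots,\xi_{8p+3})=\Big(\frac{-1}{A_p},\frac1{A_p+1},\frac{-1}{A_p+2},\frac{-3}{A_p-1},\frac{-1}{A_p-4},\frac1{A_p-3},\frac{-1}{A_p-2},\frac{A_{p+1}-A_p+2}{A_{p+1}+A_p-2}\Big).
\end{equation}
(The paper \cite{GV} works with $S_4\mu$, so our $\xi_m$ is its $\alpha_{4m-1}$.)

Let $\Delta_m=\ell_m-\ell_{m-1}$. By \eqref{ell}, we have $\Delta_m=-1$ for even $m$, $\Delta_{4n+1}=3$ and $\Delta_{4n-1}=4\Delta_n-1$. By induction, $3\Delta_m-1=-4(-2)^{\operatorname{ord}(3m-1)}$ for all $m\ge1$. With $j=\operatorname{ord}(3p+1)$, this gives
\[
4(\ell_{2p+1}-\ell_{2p-1})=\tfrac43\big(1+8(-2)^j\big)-4=8+\tfrac{32}3\big((-2)^j-1\big).
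\]
Since $\ell_1=3$, comparison with \eqref{A} shows that $4\ell_{2p-1}=A_p-1$, and so $4\ell_{2p}=A_p-5$. Substituting these values in \eqref{xi1}--\eqref{xi2} with $n=2p-1$ and $n=2p$ gives exactly \eqref{conj}. The case $n=0$ gives the first three values. This completes the proof of Theorem~\ref{thm:GV}. \qed

\begin{remark}[Limit points]
For $q=4$, write $\xi_m=u/w$ with $u=\ell_m-\ell_{m-1}-1$ and $w=\ell_m+\ell_{m-1}+1$. Replacing $m$ by $4m-1$ changes $(u,w)$ into $(4u+2,4w)$. Along each orbit of this map, $\xi$ therefore converges to $(u+\frac23)/w\ne0$. For example, $\xi_m=\frac16(4-4^{-p})\to\frac23$ along $m=\frac13(2\cdot4^p+1)$, as predicted in \cite[Sec.~8]{GV}.
\end{remark}

\appendix

\section{Properties of the Christoffel transform}\label{A:Chr}
We prove Lemma~\ref{lem:Chr}. The Christoffel--Darboux formula \cite[Sec.~2.2]{Sim} states that
\begin{equation}\label{CD}
(1-z\bar w)K_n(z,w)=\varphi_n^*(z)\overline{\varphi_n^*(w)}-z\bar w\,\varphi_n(z)\overline{\varphi_n(w)}=\varphi_{n+1}^*(z)\overline{\varphi_{n+1}^*(w)}-\varphi_{n+1}(z)\overline{\varphi_{n+1}(w)} .
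\end{equation}
Taking $z=w=\zeta$ gives the identity in \eqref{C1}. In particular $t_n\le t_n'\le1$, and the inequalities in \eqref{C1} follow from $|s_n|=\sqrt{t_nt_n'}\le\frac12(t_n+t_n')$.

Among the monic polynomials of degree $n+1$ which vanish at $\zeta$, the one of least $L^2(\nu)$-norm is $(z-\zeta)\tilde\Phi_n$. Hence
\begin{equation}\label{Chr}
(z-\zeta)\tilde\Phi_n(z)=\Phi_{n+1}(z)-\Phi_{n+1}(\zeta)\frac{K_n(z,\zeta)}{K_n}.
\end{equation}
Taking norms gives \eqref{C2}. Next, evaluate \eqref{Chr} at $z=0$. By \eqref{CD} and \eqref{Szego},
\[
\Phi_{n+1}(\zeta)K_n(0,\zeta)=\big(\zeta\varphi_n(\zeta)+x_{n+1}\varphi_n^*(\zeta)\big)\overline{\varphi_n^*(\zeta)},
\]
so that $-\zeta\tilde x_n=(1-t_n')x_{n+1}-\zeta s_n$. As $1-t_n'=|\zeta|^2(1-t_n)$, this is \eqref{C3} for $\zeta\ne0$. The case $\zeta=0$ follows by continuity.

Now use \eqref{Chr} and the last expression in \eqref{CD} with $n-1$ in place of $n$. Since $K_{n-1}=(1-t_n)K_n$, we obtain the first of the following identities, and the second one is its reversal in degree $n+1$:
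\begin{align*}
(1-t_n)(1-\bar\zeta z)(z-\zeta)\tilde\Phi_{n-1}&=\big(1-(1-t_n)\bar\zeta z\big)\Phi_n-s_n\Phi_n^*,\\
(1-t_n)(1-\bar\zeta z)(z-\zeta)\tilde\Phi^*_{n-1}&=\big(z-(1-t_n)\zeta\big)\Phi_n^*-\bar s_nz\Phi_n .
\end{align*}
Therefore
\[
\big(z-(1-t_n)\zeta-\bar s_nzb_n\big)\tilde b_{n-1}=\big(1-(1-t_n)\bar\zeta z\big)b_n-s_n .
\]
As $|b_n|,|\tilde b_{n-1}|\le1$ in $\bD$, the left-hand side of \eqref{C4} is at most $2t_n+2|s_n|\le4\sqrt{t_n}$.

Finally, \eqref{Szego} can be written as $\varphi_i=\sqrt{1-|x_i|^2}\,z\varphi_{i-1}+x_i\varphi_i^*$. For $1\le i\le n$ we have $|\varphi_i^*(\zeta)|^2=t_i'K_i\le K_n$, and so $|\varphi_i(\zeta)|\le|\varphi_{i-1}(\zeta)|+|x_i|\sqrt{K_n}$. There is $l\in[0,L)$ with $|\varphi_{n-l}(\zeta)|^2\le K_n/L$. Summing over $n-l<i\le n$ gives the second inequality in \eqref{C4}. \qed

\section{Reflection coefficients}\label{A:refl}
We prove Lemma~\ref{lem:refl}; compare with \cite{TT}. We use Boyd's form of Szeg\H{o}'s theorem \cite{Boyd}: a Schur function $f$ with parameters $\gamma_0,\gamma_1,\ldots\in\bD$ satisfies $\int\log(1-|f|^2)=\sum_i\log(1-|\gamma_i|^2)$.

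Let $\rho_i=\sqrt{1-|y_i|^2}$ and $W_i=z^{-i}\beta_i$ on $\bT$. The Schur algorithm reads $W_i=(W_{i-1}+y_iz^{-i})/(1+\bar y_iz^iW_{i-1})$. So for $n>m$,
\begin{equation}\label{Mob}
W_n=\frac{\bar AW_m+\bar G}{A+GW_m},\qquad\text{where}\qquad\begin{pmatrix}\bar A&\bar G\\G&A\end{pmatrix}=\mathbf M_n\cdots\mathbf M_{m+1},\qquad\mathbf M_i=\frac1{\rho_i}\begin{pmatrix}1&y_iz^{-i}\\\bar y_iz^i&1\end{pmatrix}.
\end{equation}
Here $|A|^2-|G|^2=1$. By induction on $n$, $A=\prod_{m<i\le n}\rho_i^{-1}(1+\bar y_izf_{i-1})$, where $f_m=0$ and $f_i$ is the Schur function with parameters $y_i,\dots,y_{m+1},0,0,\dots$ Thus $\log A\in H^\infty$. With $\epsilon=-\sum_{m<i\le n}\log\rho_i$, we get $\int\log|A|=\epsilon$ and $\int A^{-1}=e^{-\epsilon}$. Since $|A|\ge1$ on $\bT$,
\[
\|1-A^{-1}\|^2\le2-2e^{-\epsilon}\le2\epsilon,\qquad|G/A|^2=1-|A|^{-2}\le2\log|A| .
\]
By \eqref{ell2}, $\epsilon\to0$ as $m\to\infty$, uniformly in $n$. So $A\to1$ and $G\to0$ in measure. By \eqref{Mob}, the bounded sequence $(W_n)$ is Cauchy in measure, and it converges in $L^2$ to a limit $R[y]$.

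Moreover, $1-|W_n|^2=(1-|W_m|^2)|A+GW_m|^{-2}$, and
\[
\big|\log|A+GW_m|\big|\le\log(|A|+|G|)\le\log|A|+\sqrt{2\log|A|}.
\]
The integral of the right-hand side is at most $\epsilon+\sqrt{2\epsilon}$, so $\log(1-|W_n|^2)$ converges in $L^1$. Applying Boyd's formula to $\beta_n$ and letting $n\to\infty$, we conclude that
\[
\int\log\big(1-|R[y]|^2\big)=\sum_{n\in\bZ}\log(1-|y_n|^2).
\]
In particular, $R[y]=0$ if and only if $y=0$. \qed

\end{document}
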